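# A short proof of the $L^p\to L^q$ bounds for the Korányi spherical maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Srivastava's theorem on the local maximal operator over Korányi spheres in $\mathbb H^n$, $n\ge2$. The map $(w,s)\mapsto(|w|^2,s)$ turns Korányi spheres into planar circles centred on a line. This reduces the main estimate to an elementary bound for the intersection of two annuli and the Strichartz inequality for the free Schrödinger equation. No cinematic curvature is computed, and the poles need no separate treatment. The argument also gives the bounds on the two edges that were left open.

## 1. Introduction

Let $\mathbb H^n=\mathbb R^{2n}\times\mathbb R$ have the group law
$$(z,u)(w,s)=(z+w,\;u+s+\tfrac12z^{T}Jw),$$
where $J$ is the standard symplectic matrix. Put
$$F(w,s)=|w|^4+s^2,\qquad t\circ(w,s)=(tw,t^2s).$$
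The Korányi sphere $\Sigma=\{F=1\}$ carries the measure $\mu$ defined by the polar formula
$$\int f=\int_0^\infty\!\int_\Sigma f(t\circ\omega)\,d\mu(\omega)\,t^{2n+1}dt.$$
It equals $4/|\nabla F|$ times surface measure and is invariant under $\omega\mapsto\omega^{-1}=-\omega$. For Borel functions $f$ set
$$A_tf(x)=\int_\Sigma f\big(x\,(t\circ\omega)\big)\,d\mu(\omega),\qquad Mf=\sup_{1\le t\le2}|A_tf|.$$
Let $\mathcal Q$ be the closed quadrilateral with vertices
$$Q_1=(0,0),\quad Q_2=\big(\tfrac{2n}{2n+1},\tfrac{2n}{2n+1}\big),\quad Q_3=\big(\tfrac{2n}{2n+1},\tfrac1{2n+1}\big),\quad Q_4=\big(\tfrac{n(2n+1)}{2n^2+2n+2},\tfrac n{2n^2+2n+2}\big).$$

**Theorem.** *Let $n\ge2$.*

**(A)** *$M:L^p\to L^q$ is bounded if $(1/p,1/q)$ lies in the interior of $\mathcal Q$ or on $[Q_1,Q_2)$. It is of restricted weak type at $Q_2$ and $Q_3$, and it maps $L^{p,1}\to L^q$ on $(Q_2,Q_3)$.*

**(B)** *$M:L^p\to L^q$ is unbounded if $(1/p,1/q)$ lies outside $\mathcal Q$ or on the closed edge $[Q_2,Q_3]$.*

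**(C)** *$M$ is of restricted weak type at $Q_4$, and $M:L^p\to L^q$ is bounded on the open edges $(Q_1,Q_4)$ and $(Q_3,Q_4)$.*

### Previous results

Cowling [2] proved that $\sup_{t>0}|A_tf|$ is bounded on $L^p$ for $p>(2n+1)/2n$. Ganguly and Thangavelu [4] obtained $L^p$-improving bounds for a single average.

Parts (A) and (B) are the main theorem of Srivastava [13, Theorem 1.2], with one correction explained below. Hers is the only earlier proof that I know. It treats the equator, the poles and an intermediate region separately, and computes the rotational and cinematic curvature in each. At the poles, where cinematic curvature vanishes, it adds a second dyadic decomposition, a rescaling and a Cotlar–Stein argument. It then applies variable-coefficient stationary phase estimates.

The Euclidean analogue of the theorem is due to Schlag, Schlag–Sogge and Lee, and was completed by Lee and Zhao; see [8] and its references.

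**A correction.** As printed in arXiv:2204.00695, Theorem 1.2(i) also asserts the strong $L^p\to L^q$ bound on $(Q_2,Q_3)$. That assertion is false. The edge is vertical, so the interpolation used there gives only the $L^{p,1}\to L^q$ bound stated in (A). Stein's example, used in [13] to exclude $Q_2$, excludes the whole edge. In §6 we check this, and show that $L^{p,1}$ cannot be replaced by any larger Lorentz space $L^{p,\rho}$.

### What is new

The main contribution is the proof. Its $L^2$ estimate needs one short determinant computation, valid on the whole sphere. Its $L^2\to L^q$ estimate, which is the hard part of [13], comes from the exact identity (8) and a planar lemma about positive functions.

Part (C) is, to my knowledge, also new; the corresponding estimate in [13] loses a logarithm. I do not decide strong type at the point $Q_4$, and I do not treat the separate results of [13] on single averages.

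Several ideas are borrowed:

- Bounding a supremum by an integral of oscillatory convolutions is familiar from discrete spherical means [10].
- The planar lemma uses Córdoba's $L^2$ method [3].
- A link between Euclidean spherical means and the Schrödinger equation appears in Liu [9].
- Ghosh and Singh [5] slice bilinear Korányi means into horizontal spherical means.
- The summation in §5 is Bourgain's [1], and the examples in §6 are those of [13] and [11].

### Tools

We use the Marcinkiewicz interpolation theorem and the following three Euclidean inequalities.

**Hardy–Littlewood–Sobolev.** For $2<q<\infty$, convolution with $|u|^{-2/q}$ maps $L^{q'}(\mathbb R)$ to $L^q(\mathbb R)$.

**Hörmander's lemma** ([6]; [12, Ch. IX, §1]). Let $\Phi$ be real and smooth, let $A\in C_c^\infty(\mathbb R^d\times\mathbb R^d)$, and suppose that $\det\Phi_{xy}\ne0$ on the support of $A$. Then the operator with kernel $e^{i\tau\Phi}A$ has norm $O(|\tau|^{-d/2})$ on $L^2(\mathbb R^d)$.

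**Strichartz inequality.** Put
$$U_\xi g(X)=\int_{\mathbb R^{2n}}e^{i(X\cdot w-\xi|w|^2)}g(w)\,dw.$$
If $2<a\le\frac{2n}{n-1}$ and $\frac1b=n(\frac12-\frac1a)$, then
$$\Big(\int_{\mathbb R}\|U_\xi g\|_a^b\,d\xi\Big)^{1/b}\lesssim\|g\|_2.\tag{1}$$

Part (A) needs only the classical case $a<\frac{2n}{n-1}$, whose proof we recall. The operator $U_\xi U_{\xi'}^*$ is a constant multiple of $e^{i(\xi-\xi')\Delta}$, which is unitary and has kernel $O(|\xi-\xi'|^{-n})$. Its $L^{a'}\to L^a$ norm is therefore $O(|\xi-\xi'|^{-2/b})$. Since $b>2$, Hardy–Littlewood–Sobolev and duality give (1). The endpoint $a=\frac{2n}{n-1}$ is due to Keel and Tao [7] and is used only for (C).

Implicit constants depend only on $n$, the exponents and fixed cutoffs. We write $\widehat g(\zeta)=\int e^{-i\zeta\cdot P}g(P)\,dP$. In §§2–4, $f\in C_c^\infty(\mathbb H^n)$.

## 2. Decomposition and the $L^2$ estimate

Fix $\chi\in C_c^\infty((\frac12,17))$ with $\chi(v)=4v^{(1-n)/2}$ on $[1,16]$. Take $\eta_0\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and put $\eta_k(\tau)=\eta_0(2^{-k}\tau)-\eta_0(2^{1-k}\tau)$ for $k\ge1$. Define $\psi_k$ by $\widehat{\psi_k}=\eta_k$, so that
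$$|\psi_k(v)|\lesssim2^k(1+2^k|v|)^{-2}.$$
Set
$$M_kf(x)=\sup_{1\le v\le16}\Big|\int f(xy)\,\psi_k(v-F(y))\,\chi(F(y))\,dy\Big|.$$
By the polar formula, the integral equals $\psi_k*m_x(v)$, where
$$m_x(v)=\tfrac14v^{(n-1)/2}\chi(v)\,A_{v^{1/4}}f(x).$$
The partial sums of $\sum\psi_k$ form an approximate identity, so
$$Mf\le\sum_{k\ge0}M_kf.\tag{2}$$
Clearly $M_kf(x)\lesssim2^k\int_{F\le17}|f(xy)|\,dy$. Hence $M_0:L^p\to L^q$ is bounded for all $1\le p\le q$, and
$$\|M_kf\|_1+\|M_kf\|_\infty\lesssim2^k\|f\|_1.\tag{3}$$

We need two estimates with decay. In proving them we may assume $k\ge1$.

**Proposition 1.** $\ \|M_kf\|_2\lesssim2^{-k(n-\frac12)}\|f\|_2$.

**Proposition 2.** *If $2+\frac2n<q\le2+\frac4n$, then*
$$\|M_kf\|_q\lesssim2^{-k(n-1)(\frac12+\frac1q)}\|f\|_2.$$

*Proof of Proposition 1.* Let
$$T_\tau f(x)=\int f(xy)\,e^{-i\tau F(y)}\chi(F(y))\,dy.$$
Fourier inversion for $\psi_k$ gives $M_kf\le\int|\eta_k(\tau)|\,|T_\tau f|\,d\tau$. It therefore suffices to prove
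$$\|T_\tau f\|_2\lesssim|\tau|^{-(2n+1)/2}\|f\|_2.\tag{4}$$

The kernel of $T_\tau$ is $e^{-i\tau\Phi}\chi(\Phi)$, where for $x=(z,u)$ and $y=(w,s)$,
$$\Phi(x,y)=F(x^{-1}y)=|w-z|^4+S^2,\qquad S=s-u-\tfrac12z^TJw.$$
With $D=4|w-z|^2\,\mathrm{Id}+8(w-z)(w-z)^T$, we have
$$\Phi_{xy}=2\,\nabla_xS\,(\nabla_yS)^T-\begin{pmatrix}D+SJ&0\\0&0\end{pmatrix}.$$
The last row is $-2(\nabla_yS)^T$, and its last entry is $-2$. Using this row to remove the rank-one term from the other rows gives
$$\det\Phi_{xy}=-2\det(D+SJ).$$
If $w\ne z$, then $D+SJ$ is invertible, because its symmetric part $D$ is positive definite. If $w=z$ and $\Phi\ne0$, then $D+SJ=SJ$ with $S\ne0$. So $\det\Phi_{xy}\ne0$ wherever $\Phi\ne0$.

Let $B$ be the unit ball and $B'=B\cdot\{F\le17\}$. Hörmander's lemma gives
$$\int_B|T_\tau f|^2\lesssim|\tau|^{-(2n+1)}\int_{B'}|f|^2.$$
Apply this to the left translates $f(g\,\cdot)$ and integrate over $g\in\mathbb H^n$. This gives (4). ∎

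## 3. Circles centred on a line

Let $R\ge1$. Write points of the plane as $P=(r,s)$, and put $W=W(r)=|r|+R^{-1}$. For $u\in\mathbb R$ define
$$C(u,I)=\{(r,s):r^2+(s-u)^2\in I\},\qquad \mathcal CH(u)=\sup_I\,R\int_{C(u,I)}|H|,$$
where $I$ ranges over the subintervals of $[\frac12,17]$ of length at most $R^{-1}$.

**Lemma 3.** *Let $2<q\le4$ and $\gamma=\frac4q-1\in[0,1)$. Then*
$$\|\mathcal CH\|_{L^q(\mathbb R)}\lesssim R^{\frac12-\frac1q}\Big(\int_{\mathbb R^2}|H|^2W^{-\gamma}\Big)^{1/2}.$$

*Proof.* Intervals with rational endpoints suffice in the supremum. It is therefore enough to bound $u\mapsto R\int_{C_u}|H|$, where $C_u=C(u,I(u))$ and $I(u)$ is an arbitrary measurable choice of interval. We claim that for $u\neq u'$,
$$\int_{C_u\cap C_{u'}}W^\gamma\lesssim R^{-1}\ell^{2/q},\qquad \ell=\frac1{R|u-u'|}.\tag{5}$$

We may assume that the annuli meet. Then $|u-u'|<9$, so $R^{-1}\le9\ell$. Subtracting the conditions that define the two annuli gives
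$$2s(u'-u)+u^2-u'^2\in I(u)-I(u')\qquad\text{on }C_u\cap C_{u'}.$$
Thus $s$ is confined to an interval $K$ of length $\ell$. For $0\le\kappa<1$, the substitution $v=r^2+(s-u)^2$ gives
$$\int_{C_u\cap\{s\in K\}}|r|^\kappa\,dr\,ds=\int_{I(u)}\int_{\substack{s\in K\\|s-u|<\sqrt v}}\big(v-(s-u)^2\big)^{\frac{\kappa-1}2}ds\,dv\lesssim R^{-1}\ell^{\frac{1+\kappa}2},$$
because $v-(s-u)^2\gtrsim\sqrt v-|s-u|$. Also
$$W^\gamma\le|r|^\gamma+R^{-\gamma}\lesssim|r|^\gamma+\ell^{\gamma/2}.$$
Since $\frac{1+\gamma}2=\frac2q$, the cases $\kappa=\gamma$ and $\kappa=0$ prove (5).

Now let $g\ge0$. By (5) and Hardy–Littlewood–Sobolev,
$$\int_{\mathbb R^2}\Big(\int g(u)\mathbf 1_{C_u}\,du\Big)^2W^\gamma\lesssim R^{-1-\frac2q}\iint\frac{g(u)g(u')}{|u-u'|^{2/q}}\,du\,du'\lesssim R^{-1-\frac2q}\|g\|_{q'}^2.$$
Cauchy–Schwarz then gives
$$\int g(u)\Big(R\int_{C_u}|H|\Big)du\lesssim R^{\frac12-\frac1q}\|g\|_{q'}\Big(\int|H|^2W^{-\gamma}\Big)^{1/2},$$
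and the lemma follows by duality. ∎

## 4. Proof of Proposition 2

Put $R=2^k$ and normalize $\|f\|_2=1$. Set
$$\gamma=\frac4q-1,\qquad\theta=\frac\gamma{n-1},\qquad a=(1-\theta)q=\frac{nq-4}{n-1}.$$
Since $n\ge2$, we have $2<q\le4$ and $0\le\theta<1$. The assumed range of $q$ is exactly $2<a\le\frac{2n}{n-1}$, and the endpoint value of $a$ occurs only for $q=2+\frac4n$. Let $b\ge2$ be as in (1).

**Step 1: reduction to the plane.** For $z\in\mathbb R^{2n}$ define
$$G_z(r,s)=\tfrac12r^{n-1}\int_{S^{2n-1}}f\big((z,0)(\sqrt r\,\sigma,s)\big)\,d\sigma\qquad(r>0),$$
and $G_z(r,s)=0$ for $r\le0$. Polar coordinates in $w$ show that, for every bounded Borel function $h$ on the plane,
$$\int f\big((z,u)(w,s)\big)\,h(|w|^2,s)\,dw\,ds=\int G_z(r,s)\,h(r,s-u)\,dr\,ds.\tag{6}$$
The integral defining $M_kf(z,u)$ has this form, with
$$h_v(P)=\psi_k(v-|P|^2)\,\chi(|P|^2),\qquad 1\le v\le16.$$

We check that only frequencies $|\zeta|\approx R$ of $h_v$ matter. Choose a radial $\phi$ with $\widehat\phi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ and $\widehat\phi=1$ for $\frac14\le|\zeta|\le34$. Put $\phi_R(P)=R^2\phi(RP)$. We have
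$$\widehat{h_v}(\zeta)=\frac1{2\pi}\int\eta_k(\tau)e^{i\tau v}\int e^{-i(\tau|P|^2+\zeta\cdot P)}\chi(|P|^2)\,dP\,d\tau.$$
On the support of the integrand, $R/2\le|2\tau P|\le17R$. So for $\zeta$ in the support of $1-\widehat\phi(\cdot/R)$, the gradient of the phase satisfies $|2\tau P+\zeta|\gtrsim R+|\zeta|$. Integration by parts in $P$ shows that $\widehat{h_v}$ and each of its derivatives are $O((R+|\zeta|)^{-N})$ there, for every $N$. Hence, uniformly in $v$,
$$|(h_v-h_v*\phi_R)(P)|\lesssim_NR^{-N}(1+|P|)^{-N}.$$
Insert this bound into the left side of (6). By Young's inequality, for large $N$, the resulting contribution to $M_kf$ has $L^q$ norm $O(R^{-N})$.

For the main term $h_v*\phi_R$, use the right side of (6) and move the convolution onto $G_z$. This gives $\int H_z(r,s)\,h_v(r,s-u)\,dr\,ds$, where
$$H_z=G_z*\phi_R.$$
Divide $[\frac12,17]$ into intervals of length $R^{-1}$ and use the decay of $\psi_k$. The integral is then $O(\mathcal CH_z(u))$, uniformly in $v$. It remains to prove
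$$\int_{\mathbb R^{2n}}\|\mathcal CH_z\|_q^q\,dz\lesssim R^{-(n-1)(\frac q2+1)}.\tag{7}$$

**Step 2: an unweighted bound, on average in $z$.** Let $f^\lambda(w)=\int e^{-i\lambda s}f(w,s)\,ds$. Apply (6) with $u=0$ and $h(r,s)=e^{-i(\xi r+\lambda s)}$, and take $(z,0)(w,s)$ as the new integration variable:
$$\widehat{G_z}(\xi,\lambda)=\int f^\lambda(w)\,e^{-i\xi|w-z|^2+\frac i2\lambda z^TJw}\,dw.$$
Expanding the square gives the key identity
$$\widehat{G_z}(\xi,\lambda)=e^{-i\xi|z|^2}\,(U_\xi f^\lambda)(Lz),\qquad L=2\xi\,\mathrm{Id}-\tfrac\lambda2J.\tag{8}$$
Since $L^TL=(4\xi^2+\lambda^2/4)\,\mathrm{Id}$, we have $|\det L|\approx R^{2n}$ whenever $|(\xi,\lambda)|\approx R$. Therefore
$$\begin{aligned}
\Big(\int\|H_z\|_2^a\,dz\Big)^{2/a}
&\lesssim\iint_{|(\xi,\lambda)|\approx R}\Big(\int|\widehat{G_z}(\xi,\lambda)|^a\,dz\Big)^{2/a}d\xi\,d\lambda\\
&\lesssim R^{-4n/a}\int\!\!\int_{|\xi|\lesssim R}\|U_\xi f^\lambda\|_a^2\,d\xi\,d\lambda\\
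&\lesssim R^{-4n/a}\,R^{1-2/b}\int\|f^\lambda\|_2^2\,d\lambda.
\end{aligned}$$
The first line uses Plancherel and Minkowski, the second uses (8), and the third uses Hölder in $\xi$ and (1). The last integral equals $2\pi$, and $2/b=n-2n/a$. Hence
$$\int\|H_z\|_2^a\,dz\lesssim R^{-n-(n-1)a/2}.\tag{9}$$

**Step 3: a weighted bound, for every $z$.** Cauchy–Schwarz on $S^{2n-1}$ and polar coordinates give
$$\int_{r>0}|G_z|^2\,r^{1-n}\,dr\,ds\lesssim\|f\|_2^2=1.$$
Since $W(r-r')\le(1+R|r'|)\,W(r)$, we have
$$|H_z|\,W^{\frac{1-n}2}\le\big(|G_z|\,W^{\frac{1-n}2}\big)*\big((1+R|\cdot|)^{\frac{n-1}2}|\phi_R|\big).$$
The last factor has $L^1$ norm $O(1)$, so
$$\int|H_z|^2\,W^{1-n}\lesssim1\qquad\text{for every }z.\tag{10}$$

**Step 4: conclusion.** Recall that $\gamma=\theta(n-1)$. By Hölder's inequality and (10),
$$\int|H_z|^2W^{-\gamma}\lesssim\|H_z\|_2^{2(1-\theta)}.$$
Since $(1-\theta)q=a$, Lemma 3 gives $\|\mathcal CH_z\|_q^q\lesssim R^{\frac q2-1}\|H_z\|_2^a$. Integrate in $z$ and use (9). The resulting exponent of $R$ is
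$$\frac q2-1-n-\frac{nq-4}2=-(n-1)\Big(\frac q2+1\Big).$$
This proves (7). ∎

The poles of $\Sigma$ correspond to the line $r=0$, where circles centred on that line can be tangent. Their whole effect is the weight $W^{-\gamma}$ in Lemma 3, and the Jacobian $r^{n-1}$ of polar coordinates compensates for it.

## 5. Proof of (A) and (C)

Restricted weak type at $(1/p,1/q)$ means that
$$\alpha\,|\{M\mathbf 1_E>\alpha\}|^{1/q}\lesssim|E|^{1/p}$$
for all Borel sets $E$ and all $\alpha>0$. For $1<q<\infty$ this is equivalent to $M:L^{p,1}\to L^{q,\infty}$. By outer regularity we may take $E$ open and of finite measure. By monotone convergence we may then replace $\mathbf 1_E$ on the left by $f\in C_c^\infty$ with $0\le f\le\mathbf 1_E$.

For $\Lambda>0$, split the sum (2) into the terms with $2^k\le\Lambda$ and those with $2^k>\Lambda$.

**The vertex $Q_2$.** By the $L^1$ bound in (3), Proposition 1 and Chebyshev's inequality,
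$$|\{Mf>\alpha\}|\lesssim\big(\alpha^{-1}\Lambda+\alpha^{-2}\Lambda^{1-2n}\big)|E|.$$
Taking $\Lambda=\alpha^{-1/(2n)}$ gives $\alpha^{-(2n+1)/(2n)}|E|$. This is restricted weak type at $Q_2$.

**The vertices $Q_3$ and $Q_4$.** Suppose that $\|M_kf\|_q\lesssim2^{-k\beta}\|f\|_2$ with $\beta>0$. Take $\Lambda=c\alpha/|E|$ with $c$ small. By the $L^\infty$ bound in (3), the terms with $2^k\le\Lambda$ sum to at most $\alpha/2$ everywhere. Hence
$$|\{Mf>\alpha\}|\lesssim\alpha^{-q}\Lambda^{-\beta q}|E|^{q/2}\approx\alpha^{-(\beta+1)q}|E|^{(\beta+\frac12)q}.$$
This is restricted weak type at the point
$$\Big(\frac{\beta+\frac12}{\beta+1},\ \frac1{(\beta+1)q}\Big).$$
Proposition 1 has $(q,\beta)=(2,n-\frac12)$, which gives $Q_3$. Proposition 2 gives a point $Q(q)$ depending continuously on $q$. At $q=2+\frac4n$ we have $\beta=\frac{n^2-1}{n+2}$ and $Q(q)=Q_4$.

**Interpolation.** The operator $M$ is trivially bounded on $L^\infty$, which is the point $Q_1$. The set of points of restricted weak type is convex, by taking geometric means. By the Marcinkiewicz theorem [14, Ch. V, Theorem 3.15], restricted weak type at the ends of a segment that is neither horizontal nor vertical implies strong type at each inner point of the segment with $p\le q$.

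Using $Q_1,Q_2,Q_3$ and $Q(q)$, and letting $q\uparrow2+\frac4n$, we obtain strong type in the interior of $\mathcal Q$ and on $[Q_1,Q_2)$. The vertices $Q_2$ and $Q_3$ have the same $p$, and $L^{q_0,\infty}\cap L^{q_1,\infty}\subset L^q$ for $q_0<q<q_1$. So $M:L^{p,1}\to L^q$ on $(Q_2,Q_3)$. This proves (A) without the endpoint case of (1).

Taking $q=2+\frac4n$ gives restricted weak type at $Q_4$. The edges $Q_1Q_4$ and $Q_3Q_4$ are neither horizontal nor vertical, so (C) follows. ∎

## 6. Proof of (B)

The set $\mathcal Q\setminus[Q_2,Q_3]$ is defined by the four inequalities
$$\frac1q\le\frac1p,\qquad\frac1p<\frac{2n}{2n+1},\qquad\frac1p\le\frac{2n+1}q,\qquad\frac{n+2}p\le n+\frac{3n}q.$$
Suppose that $M:L^p\to L^q$ is bounded. We derive these inequalities in order. Below, $|\cdot|$ denotes the Euclidean norm and $\varepsilon\to0$.

**1.** Test $M$ on a sum of $N$ widely separated left translates of a fixed nonnegative bump. This gives $N^{1/q}\lesssim N^{1/p}$ for all $N$.

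**2.** Let
$$f(y)=|y|^{-2n}\big(\log(1/|y|)\big)^{-1}\mathbf 1_{\{0<|y|<1/2\}},\qquad p_0=\frac{2n+1}{2n}.$$
Then $f\in L^p$ for every $p\le p_0$. If $1\le F(x)\le16$ and $t=F(x)^{1/4}$, then $x\,(t\circ\Sigma)$ is a smooth $2n$-dimensional surface through the origin. Thus, for some $c=c(x)>0$,
$$A_tf(x)\ge c\int_0^c\frac{dr}{r\log(1/r)}=\infty.$$
So $Mf=\infty$ on a set of positive measure. This forces $p>p_0$, whatever the value of $q$.

The decreasing rearrangement satisfies $f^*(m)\approx m^{-1/p_0}/\log(1/m)$ for small $m$. Hence $f\in L^{p_0,\rho}$ for every $\rho>1$, and the space $L^{p,1}$ in (A) is optimal in the Lorentz scale.

**3.** Let $f$ be the indicator of $\{|F-1|\le C\varepsilon\}$, with $C$ large. Then $A_1f(x)=\mu(\Sigma)$ for $|x|\le\varepsilon$. Hence $\varepsilon^{(2n+1)/q}\lesssim\varepsilon^{1/p}$.

**4.** Let $f$ be the indicator of $\{|w|\le3\varepsilon,\ |s|\le5\varepsilon^4\}$. Take $x=(z,u)$ with $|z|\le\varepsilon^3$ and $1\le u\le4$, and put $t=\sqrt u$. The cap
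$$\{(w,s)\in\Sigma:\ |w|\le\varepsilon,\ s<0\}$$
has measure $\approx\varepsilon^{2n}$, and on it $0\le1+s\le1-s^2\le\varepsilon^4$. For $(w,s)$ in this cap, $f$ equals $1$ at the point
$$x\,(tw,t^2s)=\big(z+tw,\ t^2(1+s)+\tfrac t2z^TJw\big).$$
So $Mf\gtrsim\varepsilon^{2n}$ on a set of measure $\approx\varepsilon^{6n}$. Hence $\varepsilon^{2n+6n/q}\lesssim\varepsilon^{(2n+4)/p}$, which gives the last inequality. ∎
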